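\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}

\title{Optimal Variable-Length Feedback Codes\\ with a Limited Number of Decoding Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let one of $M$ messages be sent over a discrete memoryless channel with capacity $C$ and dispersion $V>0$. The receiver ends the transmission at a stopping time $\tau$ which must be one of $L\ge2$ instants fixed in advance. We study the largest number $M^*$ of messages compatible with
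\[
E\tau\le N\quad\mbox{and}\quad P(\mbox{error})\le\epsilon .
\]
For fixed $L$, Yavas, Kostina and Effros gave a lower bound on $\log M^*$ and left open whether its second-order term is optimal. We prove that it is, even if the transmitter has full feedback. For stop feedback we also find the next term: with $n=N/(1-\epsilon)$,
\[
\log M^*=nC-\sqrt{nV\left(\log_{(L-1)}(nC^2/V)+2-\log2\pi+o(1)\right)},
\]
where $\log_{(k)}$ is the $k$-fold iterated logarithm.

This formula follows from an expansion which is uniform in $L$. The expansion also shows that $nC-\log M^*=o(\sqrt N)$ if and only if $L-\log^*N\to\infty$, and that this difference then equals $(1+o(1))\sqrt{2\pi nV}/(L-\log^*N)+O(\log N)$.
\end{abstract}

\section{Introduction}

Let $W$ be a discrete memoryless channel with capacity $C$ and dispersion $V>0$, and let a message $\theta$, uniform on $\{1,\dots,M\}$, be sent over it until the receiver asks the transmitter to stop. Suppose that this request can be made at only $L$ instants, as in a retransmission protocol with $L$ rounds. Our aim is to find how much this restriction costs.

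The definitions are those of Polyanskiy et al.\ (2011) and Yavas et al.\ (2024). A \emph{code with $L$ decoding times} consists of integers $0\le n_1<\dots<n_L$, a finitely valued random variable $U$, independent of $\theta$ and known at both ends, an encoder, a stopping rule and a decision rule. The encoder produces the channel inputs
\[
X_t=f_t(U,\theta)\quad\mbox{(\emph{stop feedback})}\qquad\mbox{or}\qquad
X_t=f_t(U,\theta,Y_1,\dots,Y_{t-1})\quad\mbox{(\emph{full feedback})},
\]
where $Y_1,Y_2,\dots$ are the outputs. The stopping rule is a stopping time $\tau\in\{n_1,\dots,n_L\}$ of the filtration $\sigma(U,Y_1,\dots,Y_t)$. The decision $\hat\theta$ is a function of $U,Y_1,\dots,Y_\tau$.

Fix $\epsilon\in(0,1)$. Let $M^*=M^*(N,L,\epsilon)$ be the largest $M$ for which there is a stop-feedback code with
\begin{equation}\label{constraints}
E\tau\le N\quad\mbox{and}\quad P(\hat\theta\ne\theta)\le\epsilon,
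\end{equation}
and let $M_f^*\ge M^*$ be the same quantity for full feedback. Put
\[
n=\frac N{1-\epsilon},\qquad B=nC-\log M^*,\qquad B_f=nC-\log M_f^* .
\]
We call $B$ and $B_f$ the \emph{backoffs}. Logarithms are natural, $\log_{(k)}$ is the $k$-fold iterated logarithm, and $\log^*x$ is the least $k\ge0$ with $\log_{(k)}x\le1$.

If decoding is allowed at all times, then $B=O(\log N)$ (Polyanskiy et al., 2011). For fixed $L\ge2$, the known asymptotic bounds are
\begin{equation}\label{known}
-O(1)\le B\le(1+o(1))\sqrt{nV\log_{(L-1)}N},\qquad N\to\infty .
\end{equation}
The left one is the converse of Polyanskiy et al.\ (2011), which ignores $L$. The right one is due to Yavas et al.\ (2024). They prove a matching converse for a different model, with infinitely many equally spaced decoding times and a symmetric channel. They leave open whether the right-hand side of (\ref{known}) is tight.

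We show that it is tight for every channel with $V>0$, also under full feedback (Theorem \ref{t:feedback}). For stop feedback we find the asymptotics of $B$ for an arbitrary dependence of $L$ on $N$, up to a remainder $O(\log N)$ (Theorems \ref{t:uniform} and \ref{t:regimes}).

The method is the one applied by Novikov and Novikov (2009) to locally most powerful sequential tests. The constraints are absorbed into a Lagrange function, the decision rule is eliminated, and what remains is a stopping problem for a random walk, governed by a backward recursion. Their random walk is the score. Ours is the information density of the transmitted message, and the instants at which it may be stopped have to be optimized as well.

\section{Assumptions and Notation}

The input and output alphabets $\mathcal X$, $\cY$ are finite, and every output letter can occur. Let $Q$ be the capacity-achieving output distribution, which is unique and positive. With $Y\sim W(\cdot|x)$, put
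\[
\imath(x,y)=\log\frac{W(y|x)}{Q(y)},\qquad d(x)=C-E\,\imath(x,Y),\qquad v(x)=\operatorname{Var}\imath(x,Y).
\]
Then $d\ge0$ (Gallager, 1968, Section 4.5). For an input distribution $p$ we write $pW$ for the output distribution, and $pd$, $pv$ for the averages of $d$, $v$. The mutual information equals $C-pd-D(pW\|Q)$. Thus $p$ achieves capacity exactly when $pd=0$ and $pW=Q$. The dispersion $V$ is the minimum of $pv$ over such $p$.

The first assumption is in force everywhere. It implies $C>0$.

\medskip
\noindent{\sc Assumption 1.} \emph{$V>0$.}
\medskip

The second is used only where it is mentioned.

\medskip
\noindent{\sc Assumption 2.} \emph{Either the code is a stop-feedback code, or $v(x)$ does not depend on $x$.}
\medskip

The letters $K$ and $c$ denote positive constants which may change from line to line. In statements about codes, they and the constants in $O(\cdot)$ depend only on $W$ and $\epsilon$, and never on $L$ or on the code. A standard normal variable is denoted by $Z$, its density by $\varphi$, its distribution function by $\Phi$, and $\bar\Phi=1-\Phi$.

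We use two known results besides the standard martingale inequalities. The first is the theorem of Hoffman (1952): the distance from a point to the nonempty solution set of a finite linear system is at most a constant times the residual. Applied to the set of capacity-achieving distributions, it gives
\begin{equation}\label{hoffman}
pv\ge V-K\left(pd+\|pW-Q\|_1\right)\quad\mbox{for every input distribution }p .
\end{equation}

The second is Cram\'er's theorem for martingales (Fan et al., 2013, Theorems 2.1 and 2.2; see also Grama and Haeusler, 2000). We need the following case. Let $\Sigma$ be a finite sum of martingale differences bounded in absolute value by $K_0$. Suppose that the sum of their conditional variances differs by at most $K_0$ from a nonrandom number $s^2$. Then, for large $s$ and $0\le x\le K_0\sqrt{\log s}$,
\[
\left|\log\frac{P(\pm\Sigma>xs)}{\bar\Phi(x)}\right|\le K(1+x)\frac{\log s}{s},
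\]
where $K$ depends only on $K_0$. Since $\varphi(x)/\bar\Phi(x)\ge c(1+|x|)$ for $x\ge-1$, it follows that
\begin{equation}\label{cramer}
\Phi\Big(x-K\frac{\log s}s\Big)\le P(\Sigma\le xs)\le\Phi\Big(x+K\frac{\log s}s\Big),\qquad |x|\le K_0\sqrt{\log s}.
\end{equation}

Finally, for a finite set $\cZ\subset\mathbb R$ let
\[
w_\cZ(x)=\min\{z-x:\ z\in\cZ,\ z\ge x\},\qquad\min\emptyset=\infty,
\]
be the \emph{waiting time} from $x$ to the next point of $\cZ$.

\section{Reduction to an optimal stopping problem}

For $\lambda\ge0$, the Lagrange function of a code is
\[
\Lambda(\lambda)=E\tau+\lambda P(\hat\theta\ne\theta).
\]
It is related to the constraints (\ref{constraints}) as follows.

\begin{theorem}\label{t:lagrange}
{\rm(i)} If a code satisfies (\ref{constraints}) and $\Lambda(\lambda)\ge\lambda-K$, then $\lambda\le n+K/(1-\epsilon)$.

{\rm(ii)} If a stop-feedback code with $M$ messages and at most $L-1$ decoding times has error probability $\epsilon'\le\epsilon$ and $\Lambda(n)\le n$, then $M^*\ge M$.
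\end{theorem}

\begin{proof}
Part (i) follows from $N+\lambda\epsilon\ge\lambda-K$.

For (ii) we use a device of Polyanskiy et al.\ (2011). Run the given code with probability $\pi_0=(1-\epsilon)/(1-\epsilon')$, and otherwise stop at time $0$. The decision is correct with probability at least $1-\epsilon$. The mean duration is $\pi_0E\tau\le\pi_0n(1-\epsilon')=N$.
\end{proof}

Now take any code with large $M$; full feedback is allowed. For the analysis, let the transmission go on after $\tau$, with a fixed input letter after $n_L$. Put $\cF_t=\sigma(U,\theta,Y_1,\dots,Y_t)$ and
\[
S_t=\sum_{i\le t}\big(\imath(X_i,Y_i)+d(X_i)\big)=Ct+R_t .
\]
Then $R_t$ is an $\cF_t$-martingale with bounded increments, whose conditional variances are $v(X_t)$. Define
\[
\nu=\frac{\log M-(|\cY|+3)\log\log M}{C},\qquad t_0=\Big\lfloor\frac\nu{\log^5\nu}\Big\rfloor,\qquad\eta=\frac1{\log^2\nu},
\]
and let
\[
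T=\min\{t:\ S_t\ge C\nu\}.
\]
The increments being bounded, $T>t_0$. Let $\cN$ be the set of decoding times exceeding $t_0$, and put
\[
h=\min\{\min\cN,\nu\}-t_0/2,\qquad H=\Big\{\sum_{t\le\nu}v(X_t)<(1-\eta)\nu V\Big\}.
\]
Note that $t_0/2\le h\le\nu$. The loss in the reduced problem is
\begin{equation}\label{loss}
\ell=\begin{cases}t_0/2&\mbox{on }H,\\ \min\{w_\cN(T),h\}&\mbox{otherwise.}\end{cases}
\end{equation}
It involves neither $\tau$ nor $\hat\theta$. Roughly speaking, a receiver which has not stopped by time $t_0$ must either wait for the first decoding time after $T$, or give up at a price of at least $h$. On $H$, the inputs are too far from achieving capacity to allow timely decoding.

\begin{theorem}\label{t:reduction}
For all large $M$ and every code,
\begin{equation}\label{early}
P(\hat\theta=\theta,\ \tau<\nu-t_0/2)\le K\nu^{-2}
\end{equation}
and
\begin{equation}\label{reduced}
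\Lambda(\nu)\ge\nu+E\big(\ell\,I_{\{\tau>t_0\}}\big)-K .
\end{equation}
If $n_1>t_0$, then also $\Lambda(\nu-t_0/2)\ge\nu-K$.
\end{theorem}

Theorem \ref{t:reduction} is proved in the Appendix.

\begin{corollary}\label{c:reduction}
Let a code with large $M$ satisfy (\ref{constraints}).

{\rm(i)} If $E(\ell\,|\,\cF_{t_0})\ge D$ almost surely, for a number $D$, then $\nu+D\le n+K$.

{\rm(ii)} If $n_1>t_0$, then $\nu+\epsilon t_0/2\le n+K$.
\end{corollary}

\begin{proof}
In (i) we may assume $0\le D\le\nu$, because $0\le\ell\le\nu$. The event $\{\tau>t_0\}$ belongs to $\cF_{t_0}$. Hence (\ref{reduced}) and (\ref{early}) give
\[
\Lambda(\nu+D)\ge\nu+D\big(P(\tau>t_0)+P(\hat\theta\ne\theta)\big)-K\ge\nu+D-K',
\]
and Theorem \ref{t:lagrange}(i) applies. Part (ii) follows from $N+\epsilon(\nu-t_0/2)\ge\nu-K$.
\end{proof}

To evaluate the loss we replace the passage time by a normal variable.

\begin{lemma}\label{l:coupling}
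Let $\xi_1,\xi_2,\dots$ be martingale differences with $|\xi_t|\le K_0$ and with nonrandom conditional variances. Let $u$ be large, let $s^2=\sum_{t\le u}E\xi_t^2\ge u/K_0$, and let $T_u$ be the first $t$ such that $Ct+\xi_1+\dots+\xi_t\ge Cu$. Then, on an extension of the probability space, there is a standard normal $Z$ such that
\[
|T_u-u-sZ/C|\le K\log u\quad\mbox{whenever}\quad|Z|\le2\sqrt{\log u}.
\]
Here $K$ depends only on $K_0$ and $C$.
\end{lemma}

The proof is given in the Appendix.

The waiting time is a discontinuous function, but an approximation of this kind is enough, because the decoding times can be shifted. Indeed, if $\sigma>0$ and $|T-\mu-\sigma x|\le\kappa$, then
\begin{equation}\label{shift}
w_\cN(T)\ge\sigma w_\cZ(x)-2\kappa,\qquad\mbox{where }\cZ=\{(t-\mu+\kappa)/\sigma:\ t\in\cN\}.
\end{equation}
To see this, let $t\in\cN$, $t\ge T$. The corresponding point $z\in\cZ$ satisfies $z\ge x$ and $t-T\ge\sigma(z-x)-2\kappa$. The error in (\ref{shift}) does not depend on the size of $\cN$. This is why our bounds are uniform in $L$.

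\section{Optimal Decoding Times}

This section solves the normal version of the reduced problem. For a random variable $\Xi$, a finite set $\cZ$ and a price $A>0$, define the \emph{risk} and its least value in the normal case by
\[
r(\cZ,A;\Xi)=E\min\{w_\cZ(\Xi),A\},\qquad G_k(A)=\inf_{|\cZ|\le k}r(\cZ,A;Z),\quad k\ge1.
\]

\subsection{The Minimal Risk}

Choosing the points one after another shows that $G_k(A)=g_k(-\infty)$, where
\begin{equation}\label{recursion}
g_0(x)=A\bar\Phi(x),\qquad g_{i+1}(x)=\inf_{z\ge x}\Big\{\int_x^z\min\{z-y,A\}\varphi(y)\,dy+g_i(z)\Big\}.
\end{equation}
Clearly $G_k(A)$ is nondecreasing in $A$ and nonincreasing in $k$. The single point $\sqrt{2\log A}$ gives
\begin{equation}\label{crude}
G_k(A)\le\sqrt{2\log A}+2,\qquad A\ge1 .
\end{equation}
The next lemma says that a larger variance never helps, and that the price matters little.

\begin{lemma}\label{l:stability}
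{\rm(i)} For fixed $h>0$, the function $\sigma G_k(h/\sigma)$ is nondecreasing in $\sigma>0$.

{\rm(ii)} For all large $A$ and all $k\ge1$,
\[
G_k(A)\le\Big(1+\frac{12\log\log A}{\log A}\Big)\,G_k\Big(\frac A{\log^6A}\Big).
\]
\end{lemma}

\begin{proof}
(i) We have $\sigma G_k(h/\sigma)=\inf_{|\cZ|\le k}r(\cZ,h;\sigma Z)$, and this infimum does not change if a constant is added to $\sigma Z$. For $\sigma>\sigma_0$, write $\sigma Z$ as the sum of two independent centered normal variables, the first of variance $\sigma_0^2$, and condition on the second.

(ii) Put $A'=A/\log^6A$ and $y=\sqrt{\log A}$. By (\ref{crude}), in computing $G_k(A')$ it is enough to consider sets with $r(\cZ,A';Z)\le2y$. Such a set meets $[y,A'/2]$, since otherwise its risk would be at least $A'\varphi(y+1)/4=A^{1/2-o(1)}$. Hence $w_\cZ(x)\le A'$ for $|x|\le y$.

Let $s^2=1+12\log\log A/\log A$. A change of variable gives
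\[
r(s\cZ,A;Z)=s\int\min\{sw_\cZ(x),A\}\,e^{-(s^2-1)x^2/2}\varphi(x)\,dx .
\]
For $|x|\le y$, the minimum is at most $s\min\{w_\cZ(x),A'\}$. For $|x|>y$, it is at most $A/A'$ times this quantity, while the exponential factor is at most $A'/A$. Thus $r(s\cZ,A;Z)\le s^2r(\cZ,A';Z)$.
\end{proof}

\subsection{Asymptotics of the Minimal Risk}

When the points are few, all of them are needed to cover the upper tail. We state this for a class of distributions wide enough to include those arising under full feedback. Put $a_i=\log_{(i)}(A^2)$ and
\[
y_0=A,\qquad y_i=\big(a_i-a_i^{1/4}\big)^{1/2},\quad1\le i\le k .
\]

\begin{lemma}\label{l:tail}
Fix $c_0>0$, and let $A$ and $k\ge1$ vary so that $a_k\to\infty$. Suppose that $E\Xi=0$ and
\begin{equation}\label{tails}
P(|\Xi|>y)\le2e^{-c_0y^2}\ \ (y\ge0),\qquad P(\Xi\ge y)\ge c_0y^{-3}e^{-y^2/2}\ \ (1\le y\le\sqrt{a_1}).
\end{equation}
Then, for large $a_k$, every set $\cZ$ with $|\cZ|\le k$ and $r(\cZ,A;\Xi)\le2\sqrt{a_k}$ has exactly one point in each interval $[y_i,y_{i-1})$, $1\le i\le k$. Moreover, uniformly over such $\Xi$,
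\[
\inf_{|\cZ|\le k}r(\cZ,A;\Xi)\ge\sqrt{a_k}-o(1).
\]
\end{lemma}

\begin{proof}
Uniformly in $i$, we have $y_{i-1}=(1-o(1))e^{a_i/2}$. If $\cZ$ misses $[y_i,y_{i-1})$, then by (\ref{tails}) its risk is at least
\[
\frac{y_{i-1}}2\,P\Big(y_i\le\Xi\le\frac{y_{i-1}}2\Big)\ge c\,a_i^{-3/2}\exp\big(a_i^{1/4}/2\big)>2\sqrt{a_i}\ge2\sqrt{a_k}.
\]
The $k$ intervals are disjoint, so the first assertion follows.

In particular, a set of risk at most $2\sqrt{a_k}$ has no point below $y_k$. Its risk is therefore at least $E\min\{y_k-\Xi,A\}=y_k-o(1)=\sqrt{a_k}-o(1)$.
\end{proof}

\begin{theorem}\label{t:gauss}
Let $A\to\infty$, let $k=k(A)\ge1$, and put $j=k-\log^*A$.

{\rm(a)} If $j\to-\infty$, then $G_k(A)^2=\log_{(k)}(A^2)+2-\log2\pi+o(1)$.

{\rm(b)} If $j$ is bounded, then $G_k(A)$ stays between two positive constants.

{\rm(c)} If $j\to+\infty$, then $G_k(A)=(1+o(1))\sqrt{2\pi}/j$.
\end{theorem}

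Theorem \ref{t:gauss} is proved in the Appendix.

\section{Applications to the constrained coding problem}

We return to the constraints (\ref{constraints}). From now on, in statements about codes, $k=L-1$ and
\[
A=C\sqrt{n/V}.
\]

\begin{theorem}\label{t:uniform}
As $N\to\infty$, uniformly in $L\ge2$,
\begin{equation}\label{uniform}
B=\Big(1+O\Big(\frac{\log\log n}{\log n}\Big)\Big)\sqrt{nV}\,G_{L-1}(A)+O(\log n).
\end{equation}
For $L=2$, the first remainder can be replaced by $O(\log^{-2}n)$. If $v(x)$ does not depend on $x$, as for the binary symmetric and binary erasure channels, then the same statements hold for $B_f$.
\end{theorem}

The proof is given in the Appendix. Together with Theorem \ref{t:gauss}, it yields explicit formulas.

\begin{theorem}\label{t:regimes}
Let $N\to\infty$ and $L=L(N)\ge2$.

{\rm(a)} If $L-\log^*N\to-\infty$, in particular if $L$ is fixed, then
\[
B=\sqrt{nV\left(\log_{(L-1)}(nC^2/V)+2-\log2\pi+o(1)\right)} .
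\]

{\rm(b)} If $L-\log^*N$ is bounded, then $B/\sqrt N$ stays between two positive constants.

{\rm(c)} If $L-\log^*N\to+\infty$, then
\[
B=(1+o(1))\frac{\sqrt{2\pi nV}}{L-\log^*N}+O(\log N).
\]
\end{theorem}

\begin{proof}
The difference $\log^*N-\log^*A$ is bounded, so the three cases are those of Theorem \ref{t:gauss}. Parts (b) and (c) follow at once from (\ref{uniform}).

For (a), the relative error in (\ref{uniform}) has to be $o(G_{L-1}(A)^{-2})$. If $L\ge3$, this holds because $G_{L-1}(A)^2\le G_2(A)^2=O(\log\log n)$. If $L=2$, then $G_1(A)^2=O(\log n)$ and the relative error is $O(\log^{-2}n)$. The term $O(\log n)$ is negligible in both cases.
\end{proof}

By passing to subsequences we obtain the number of decoding times needed for a given order of backoff.

\begin{corollary}
{\rm(i)} $B=O(\sqrt N)$ if and only if $L\ge\log^*N-O(1)$.

{\rm(ii)} $B=o(\sqrt N)$ if and only if $L-\log^*N\to+\infty$.

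{\rm(iii)} $B=O(\log N)$ if and only if $\liminf L\log N/\sqrt N>0$.
\end{corollary}

In case (a), full feedback gains nothing at the scale $\sqrt N$, whatever the channel.

\begin{theorem}\label{t:feedback}
Let $N\to\infty$, $L\ge2$ and $L-\log^*N\to-\infty$. Then, for every channel with $V>0$, both $B$ and $B_f$ are equal to
\[
\sqrt{nV\log_{(L-1)}N}+o(\sqrt N).
\]
\end{theorem}

Theorem \ref{t:feedback} is proved in the Appendix.

\begin{remark}
The codes in the direct part of Theorem \ref{t:uniform} are the threshold codes of Polyanskiy et al.\ (2011) and Yavas et al.\ (2024). For fixed $L$, the leading term of their backoff and the placement of decoding times at iterated logarithms are due to Yavas et al.\ (2024). The contributions here are the converses, the constant $2-\log2\pi$, and the treatment of all growth rates of $L$. Nonasymptotic converses for prescribed decoding times are given by Yavas et al.\ (2024) and, for noisy stop feedback, by \"Ostman (2026).
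\end{remark}

\begin{remark}
Vakilinia et al.\ (2016) choose decoding times by fitting a normal law to the time of first successful decoding and then optimizing recursively. The recursion (\ref{recursion}) belongs to the same model. Theorem \ref{t:uniform} shows that this model describes the best possible codes. Related questions for multistage sampling, where the size of a stage may depend on the data, are studied by Lorden (1983) and Bartroff (2006).
\end{remark}

\begin{remark}
Theorem \ref{t:feedback} should be compared with the case $L=1$. There, full feedback does improve the $\sqrt N$ term if the capacity-achieving distributions have different values of $pv$ (Wagner et al., 2020).
\end{remark}

\begin{remark}
We do not determine $B_f$ in cases (b) and (c) when $v$ is not constant. Nor do we identify the remainder $O(\log N)$, which matters once $L$ is of order $\sqrt N/\log N$ or larger. For full feedback and unrestricted decoding times, the logarithmic term is the subject of Yavas and Tan (2024) and Yavas (2026). The Gaussian and multiple-access models of Yavas et al.\ (2024) are not treated here.
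\end{remark}

\section{Appendix}

\subsection{Proof of Theorem \ref{t:reduction}}

We begin with the usual change of measure (compare Verd\'u and Han, 1994). Let $\Gamma$ be any law on infinite output sequences, and let $\Gamma(y^t)$ be the probability of the prefix $y^t$. Given $U$, the words $y^\tau$ at which the receiver stops form a prefix-free set, so their $\Gamma$-probabilities sum to at most $1$. Each such word is decoded correctly for at most one message. Hence, for every $\beta$,
\begin{equation}\label{change}
P\Big(\hat\theta=\theta,\ \prod_{t\le\tau}W(Y_t|X_t)\le e^\beta\,\Gamma(Y^\tau)\Big)\le e^\beta/M .
\end{equation}

Let $\hat p_t$ and $\hat Q_t$ be the empirical distributions of the first $t$ inputs and outputs, and put
\[
\Delta_t=t\big(\hat p_td+D(\hat Q_t\|Q)\big)\ge0,\qquad\Delta_0=0.
\]
We use two laws $\Gamma$. For the i.i.d.\ law with marginal $Q$, the logarithm of $\prod_{i\le t}W(Y_i|X_i)/\Gamma(Y^t)$ is at most $S_t$. The second law is the uniform mixture of all i.i.d.\ laws (mixtures of output laws are used for a similar purpose by Tomamichel and Tan, 2013). It gives the same probability to each of the at most $(t+1)^{|\cY|}$ types of length $t$, so
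\[
\Gamma(Y^t)\ge(t+1)^{-|\cY|}\prod_{i\le t}\hat Q_t(Y_i).
\]
For this law, the logarithm above is at most $S_t-\Delta_t+|\cY|\log(t+1)$.

Apply (\ref{change}) to the first law with $\beta=C\nu$, and to the second with $\beta=C\nu+|\cY|\log(2\nu+1)$. Together with Azuma's inequality, this gives an event $\Omega_0$ with $P(\Omega_0^c)\le K\nu^{-2}$ on which:
\begin{itemize}
\item[(1)] $|R_t|+t\|\hat Q_t-\hat p_tW\|_1\le K\sqrt{\nu\log\nu}$ for all $1\le t\le2\nu$;
\item[(2)] if $\hat\theta=\theta$, then $S_\tau\ge C\nu$, and so $\tau\ge T$;
\item[(3)] if $\hat\theta=\theta$ and $\tau\le2\nu$, then $\Delta_\tau\le S_\tau-C\nu$.
\end{itemize}
By (1), $|T-\nu|\le t_0/2$ on $\Omega_0$. With (2), this proves (\ref{early}).

Since $\tau$ is bounded, optional stopping gives $ES_{\tau\wedge T}=C\,E(\tau\wedge T)$. Therefore
\[
\Lambda(\nu)-\nu=E\zeta,\qquad\mbox{where}\quad\zeta=S_{\tau\wedge T}/C+(\tau-T)^+-\nu I_{\{\hat\theta=\theta\}} .
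\]
We show that $\zeta\ge\ell$ on $\Omega_0\cap\{\tau>t_0\}$.

Suppose first that $\hat\theta\ne\theta$. If $\tau\ge T$, then $\zeta\ge\nu\ge h$. If $\tau<T$, then (1) gives $\zeta=S_\tau/C\ge\tau-t_0/2\ge h$. In both cases $\zeta\ge h\ge\ell$.

Suppose next that $\hat\theta=\theta$. Then $\zeta\ge\tau-T\ge w_\cN(T)$ by (2). It remains to check that $\tau-T\ge t_0$ on $H$. Assume that $\tau-T<t_0$. Then $|\tau-\nu|\le2t_0$, so (1) and (3) give $\Delta_\tau\le Kt_0$. By Pinsker's inequality and (1),
\[
\hat p_\tau d+\|\hat p_\tau W-Q\|_1\le K\sqrt{t_0/\nu}.
\]
Now (\ref{hoffman}) yields
\[
\sum_{t\le\nu}v(X_t)\ge\tau\,\hat p_\tau v-Kt_0\ge\nu V-K\sqrt{\nu t_0}>(1-\eta)\nu V,
\]
because $\sqrt{t_0/\nu}\le\log^{-5/2}\nu=o(\eta)$. Thus $H$ does not occur.

Let $S_*=\inf_{t\ge0}S_t\le0$. The process $e^{-S_t}$ is a supermartingale starting at $1$, so $P(S_*<-x)\le e^{-x}$ and $ES_*\ge-1$. On $\Omega_0\cap\{\tau\le t_0\}$ the decision is wrong, and $\zeta\ge S_*/C$. On $\Omega_0^c$ we have $\zeta\ge S_*/C-\nu$. Since $0\le\ell\le\nu$, in all cases
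\[
\zeta\ge\ell\,I_{\{\tau>t_0\}}+S_*/C-2\nu I_{\Omega_0^c}.
\]
Taking expectations proves (\ref{reduced}).

If $n_1>t_0$, then always $\tau>t_0$, and the cases above show that $\zeta\ge(t_0/2)I_{\{\hat\theta\ne\theta\}}$ on $\Omega_0$. In the same way we get $\Lambda(\nu)\ge\nu+(t_0/2)P(\hat\theta\ne\theta)-K$, which is the last assertion. \qed

\subsection{Proof of Lemma \ref{l:coupling}}

In this proof, write $S_t=Ct+\xi_1+\dots+\xi_t$ and $F(t)=P(T_u\le t)$. Let $m=\lceil K\log u\rceil$ with $K$ large. By Azuma's inequality, applied after $T_u$, the probability that $S_{T_u+i}<S_{T_u}$ for some $i\ge m$ is at most $u^{-10}$. Hence, for integer $t$,
\begin{equation}\label{sandwich}
P(S_t\ge Cu)\le F(t)\le P(S_{t+m}\ge Cu)+u^{-10}.
\end{equation}

Let $s_t^2$ be the variance of $S_t$. If $t-u=O(\sqrt{u\log u})$, then $s_t=s\big(1+O(\sqrt{\log u/u})\big)$, and so
\[
\frac{C(t-u)}{s_t}=\frac{C(t-u)}s+O\Big(\frac{\log u}{\sqrt u}\Big).
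\]
Apply (\ref{cramer}) to the sums of the $-\xi_i$ on both sides of (\ref{sandwich}). With $\delta=K\log u/\sqrt u$ we get
\[
\Phi(x-\delta)\le F(u+sx/C)\le\Phi(x+\delta),\qquad|x|\le3\sqrt{\log u}.
\]
The term $u^{-10}$ has been absorbed in $\delta$, since $\varphi\ge cu^{-9/2}$ on the range in question.

Choose $Z$ by the quantile transformation, so that $T_u=\min\{t:F(t)\ge\Phi(Z)\}$. If $|Z|\le2\sqrt{\log u}$, then
\[
F\big(u+s(Z-2\delta)/C\big)<\Phi(Z)\le F\big(u+s(Z+\delta)/C\big).
\]
Thus $|T_u-u-sZ/C|\le2s\delta/C\le K\log u$. \qed

\subsection{Proof of Theorem \ref{t:gauss}}

\emph{Upper bound in (a).} Here $a_k\to\infty$. Put $z_0=A$, and take the points
\[
z_i=(a_i+\sqrt{a_i})^{1/2}\quad(1\le i<k),\qquad z_k=(a_k-\log2\pi)^{1/2}.
\]
Their risk is at most
\[
E(z_k-Z)^++\sum_{i=1}^kz_{i-1}\bar\Phi(z_i).
\]
The first term is $z_k+o(1/z_k)$. We have $z_{i-1}=(1+o(1))e^{a_i/2}$ uniformly in $i$. So a summand with $i<k$ is at most $2e^{-\sqrt{a_i}/2}$, and these summands add up to $o(1/z_k)$. Since $\varphi(z_k)=e^{-a_k/2}$, the last summand is $(1+o(1))/z_k$. Hence $G_k(A)^2\le z_k^2+2+o(1)$.

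\emph{Lower bound in (a).} It is enough to consider a set of risk at most $2\sqrt{a_k}$. Let $z$ be its least point. By Lemma \ref{l:tail}, $z\ge y_k$, and all other points are at least $y_{k-1}$. The risk is therefore at least
\[
E\min\{(z-Z)^+,A\}+E\big((y_{k-1}-Z)I_{\{Z>z\}}\big).
\]
The second term is nonnegative if $z\le3\sqrt{a_k}$, and the first term alone is also a lower bound for the risk. The latter forces $z\le3\sqrt{a_k}$, and the first term is then at least $z-o(a_k^{-1/2})$. As $E(Z\,|\,Z>z)\le z+1$, the second term is at least $\beta\bar\Phi(z)$, where
\[
\beta=y_{k-1}-3\sqrt{a_k}-1=(1-o(1))e^{a_k/2}.
\]
On $z\ge0$, the function $z+\beta\bar\Phi(z)$ is minimal at the root $z_*$ of $\beta\varphi(z_*)=1$. We have $z_*^2=a_k-\log2\pi+o(1)$, and the minimum equals $z_*+(1+o(1))/z_*$. Squaring completes the proof of (a).

\emph{Upper bounds in (b) and (c).} For $b\ge8$, take the points $b_0=b$, $b_{i+1}=e^{b_i}$, up to the first one which is at least $A$. Their number is at most $\max\{1,\log^*A-\log^*b+2\}$. The contribution of $\{Z>b\}$ to the risk is at most
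\begin{equation}\label{tower}
\sum_{i\ge0}e^{b_i}\bar\Phi(b_i)\le e^{-b^2/4}.
\end{equation}
In case (b), fix $b$ so large that $\log^*b\ge2-j$. Then there are at most $k$ points, and $G_k(A)\le b+2$.

In case (c), take $b=\lceil\sqrt{8\log j}\,\rceil$. The points $b_i$ number at most $\log^*A$, and (\ref{tower}) is at most $j^{-2}$. We place the remaining $j$ points as in the classical theory of quantization (Panter and Dite, 1951). Fix $\delta\in(0,1/3)$ and an integer $q\ge3$. Divide $[-q,q]$ into $\lfloor(1-2\delta)j\rfloor$ cells with equal integrals of $\sqrt\varphi$. For $q\le i<b$, divide each of the intervals $\pm[i,i+1]$ into $\lceil\delta j2^{-i}\rceil$ equal cells. For large $j$, these cells have at most $j$ endpoints, and we add all of them.

A cell $J\subset[-q,q]$ contributes $(\frac12+o(1))(\int_J\sqrt\varphi)^2$ to the risk, uniformly in $J$. The event $\{Z<-b\}$ contributes at most $\varphi(b)\le j^{-2}$. Since $(\int_{\mathbb R}\sqrt\varphi)^2=2\sqrt{2\pi}$,
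\[
\limsup jG_k(A)\le\frac{\sqrt{2\pi}}{1-2\delta}+\frac2\delta\sum_{i\ge q}2^i\varphi(i).
\]
Let $q\to\infty$ and then $\delta\to0$.

\emph{Lower bounds in (b) and (c).} It is enough to consider sets $\cZ$ of risk at most $1$. Fix an integer $q\ge10$, and put $q_0=q$, $q_{i+1}=\exp(2q_i^2)$. If $q_{i+1}\le A$, then $\cZ$ meets $(q_i,q_{i+1}]$. Otherwise its risk would be at least $(q_{i+1}-q_i-1)\varphi(q_i+1)>1$.

From $8q_{i+1}^2\le\exp(8q_i^2)$ we get $\log^*q_i\le i+\log^*(8q^2)$. So at least $\log^*A-\log^*(8q^2)-1$ points of $\cZ$ exceed $q$.

Cut $[-q,q]$ at the points of $\cZ$ and at the multiples of $1/q$. By the preceding count, there are at most $j+K_q$ cells, where $K_q$ depends only on $q$. A cell $J$ contributes at least $\frac12|J|^2\inf_J\varphi$ to the risk. By the Cauchy--Schwarz inequality,
\[
r(\cZ,A;Z)\ge\frac{\big(\sum_J|J|\inf_J\sqrt\varphi\big)^2}{2(j+K_q)}\ge\frac{\gamma_q^2}{2(j+K_q)},
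\]
where $\gamma_q$ is the lower Riemann sum of $\sqrt\varphi$ on $[-q,q]$ with mesh $1/q$. This proves the lower bound in (b). It also proves that in (c), because $\gamma_q^2\to2\sqrt{2\pi}$ as $q\to\infty$. \qed

\subsection{Proof of Theorem \ref{t:uniform}}

\emph{Direct part.} Put $\sigma=\sqrt{nV}/C$, so that $\sigma A=n$. Let
\[
u=n-\sigma G_k(A)-K_1\log n,\qquad M=\lfloor e^{Cu}/n\rfloor,
\]
where the constant $K_1$ is chosen below. By (\ref{crude}), $u/n\to1$ uniformly in $k$.

Draw all code letters independently from a capacity-achieving distribution with $pv=V$, and include the codebook in $U$. For each message, the receiver follows the cumulative sum of $\imath$ along its codeword. For a wrong message, the exponential of this sum is a nonnegative martingale of mean $1$. So the probability that some wrong sum ever reaches $Cu$ is at most $Me^{-Cu}\le1/n$.

For the true message, the increments are i.i.d.\ with mean $C$ and variance $V$. Let $T_u$ be the time at which this sum reaches $Cu$, and put $b=2\sqrt{\log u}$. By Lemma \ref{l:coupling},
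\[
|T_u-u-\sigma'Z|\le\kappa\quad\mbox{on }\{|Z|\le b\},\qquad\mbox{where }\sigma'=\sqrt{\lfloor u\rfloor V}/C\le\sigma,\quad\kappa=K\log n .
\]

Choose a nonempty set $\cZ$ with $|\cZ|\le k$ and $r(\cZ,A;Z)\le G_k(A)+1/n$. Let $\cZ'$ be its projection onto $[-b,b]$, so that $w_{\cZ'}\le w_\cZ$ on $[-b,b]$. Use the decoding times $\lceil u+\sigma'z+\kappa\rceil$, $z\in\cZ'$, and denote the last one by $t^*$. The receiver stops at the first decoding time by which some sum has reached $Cu$, and declares a corresponding message. At $t^*$ it stops in any case.

On $\{|Z|\le b\}$ we have
\begin{equation}\label{directbound}
\tau+nI_{\{T_u>t^*\}}\le u+\sigma'Z+\kappa+1+\sigma\min\{w_{\cZ'}(Z),A\}.
\end{equation}
Indeed, if $w_{\cZ'}(Z)$ is finite, then it is at most $2b<A$, and the decoding time belonging to the point $Z+w_{\cZ'}(Z)$ is at least $T_u$. If it is infinite, then $t^*\le u+\sigma'Z+\kappa+1$, and the last term equals $n$.

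The left-hand side of (\ref{directbound}) is always at most $3n$, and $P(|Z|>b)\le2u^{-2}$. Also, $E(ZI_{\{|Z|\le b\}})=0$. Hence
\[
\Lambda(n)\le u+\sigma G_k(A)+K\log n\le n,
\]
if $K_1$ is large enough. The error probability is at most $1/n+2u^{-2}+(G_k(A)+1)/A$, which tends to $0$. By Theorem \ref{t:lagrange}(ii),
\begin{equation}\label{direct}
B_f\le B\le\sqrt{nV}\,G_k(A)+K\log n .
\end{equation}

\emph{Converse part.} The first steps do not use Assumption 2. Corollary \ref{c:reduction}(i) with $D=0$ shows that $M^*$ and $M_f^*$ are finite. Take a code attaining one of them. By the same corollary, (\ref{direct}) and (\ref{crude}),
\begin{equation}\label{nu}
n-K\sqrt{n\log n}\le\nu\le n+K .
\end{equation}
Corollary \ref{c:reduction}(ii) then excludes $n_1>t_0$. Thus $|\cN|\le k$.

Condition on $\cF_{t_0}$, and now put
\[
u=\nu-S_{t_0}/C,\qquad\sigma_0=\sqrt{(1-2\eta)\nu V}/C .
\]
Then $T-t_0$ is the first time at which $S_{t_0+t}-S_{t_0}$ reaches $Cu$. Since $|u-\nu|\le Kt_0$ and $t_0=o(\eta\nu)$,
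\begin{equation}\label{variance}
\sum_{t_0<t\le t_0+u}v(X_t)\ge(C\sigma_0)^2\quad\mbox{outside }H .
\end{equation}

Let Assumption 2 hold. Then all the $v(X_t)$, and hence also $H$, are determined by $\cF_{t_0}$. Outside $H$, Lemma \ref{l:coupling} applies conditionally on $\cF_{t_0}$. It gives $|T-t_0-u-\sigma_1Z|\le K\log\nu$ with conditional probability at least $1-K\nu^{-2}$, where $\sigma_1\ge\sigma_0$ is $\cF_{t_0}$-measurable. By (\ref{loss}), (\ref{shift}) and Lemma \ref{l:stability}(i),
\[
E(\ell\,|\,\cF_{t_0})\ge\sigma_1G_k(h/\sigma_1)-K\log\nu\ge\sigma_0G_k(h/\sigma_0)-K\log\nu .
\]
The last expression is a lower bound on $H$ as well: there $\ell=t_0/2$, while $\sigma_0G_k(h/\sigma_0)\le K\sqrt{\nu\log\nu}$ by (\ref{crude}). Corollary \ref{c:reduction}(i) and (\ref{nu}) give
\begin{equation}\label{converse}
nC-\log M\ge\big(1-K\log^{-2}n\big)\sqrt{nV}\,G_k(h/\sigma_0)-K\log n .
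\end{equation}
For large $n$ we have $h/\sigma_0\ge t_0/(2\sigma_0)\ge A/\log^6A$. So (\ref{uniform}) follows from (\ref{direct}), (\ref{converse}) and Lemma \ref{l:stability}(ii).

If $L=2$, then (\ref{early}) and (\ref{constraints}) force $n_2\ge\nu-t_0/2$. Thus $\cN=\{n_2\}$ and $h\ge\nu-t_0$. By (\ref{nu}), for large $n$,
\[
h/\sigma_0\ge(1-\log^{-5}\nu)(1+\eta)\,C\sqrt{\nu/V}\ge A .
\]
In this case (\ref{converse}) gives the sharper remainder directly. \qed

\subsection{Proof of Theorem \ref{t:feedback}}

The upper bound follows from $B_f\le B$ and Theorem \ref{t:regimes}(a).

For the lower bound, take a code attaining $M_f^*$ and keep the notation of the preceding converse. The bound $|\cN|\le k$ and the relations (\ref{nu}) and (\ref{variance}) are still valid. All probabilities below are conditional on $\cF_{t_0}$, and all constants are uniform in the condition.

The encoder can now steer the variances $v(X_t)$, so $T$ need not be nearly normal. We construct a variable to which Lemma \ref{l:tail} applies. Let $t_1=t_0+\lfloor u\rfloor$. Put $\xi_t=R_{t-1}-R_t$ for $t_0<t\le t_1$, and let the $\xi_t$ with $t>t_1$ be independent fair signs, independent of everything else. Let $\rho_1$ be the first time at which the conditional variances of $\xi_{t_0+1},\xi_{t_0+2},\dots$ add up to at least $(C\sigma_0)^2$. Let $\rho_2=\max\{\rho_1,t_1\}$. Both are stopping times bounded by $K\nu$. Define
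\[
\Xi_i=\frac1{C\sigma_0}\sum_{t_0<t\le\rho_i}\xi_t,\qquad i=1,2 .
\]

We have $E\Xi_2=0$, and Azuma's inequality gives the first condition in (\ref{tails}) for $\Xi_2$. The conditional variances up to $\rho_1$ add up to $(C\sigma_0)^2+O(1)$. So (\ref{cramer}) gives
\[
P(\Xi_1>y+1/y)\ge cy^{-1}e^{-y^2/2},\qquad1\le y\le\sqrt{\log\nu}.
\]
Given the past at time $\rho_1$, the difference $\Xi_2-\Xi_1$ has mean $0$ and variance at most $K$. By Cantelli's inequality, it exceeds $-1/y$ with probability at least $1/(1+Ky^2)$. Therefore
\[
P(\Xi_2\ge y)\ge cy^{-3}e^{-y^2/2},\qquad1\le y\le\sqrt{\log\nu}.
\]
Put $A'=t_0/(2\sigma_0)$. Then $\log(A'^2)=\log N-O(\log\log N)$, and $\log(A'^2)\le\log\nu$ for large $N$. Lemma \ref{l:tail}, with price $A'$, yields
\begin{equation}\label{fbrisk}
\inf_{|\cZ|\le k}r(\cZ,A';\Xi_2)\ge\sqrt{\log_{(k)}(A'^2)}-o(1)=\sqrt{\log_{(k)}N}-o(1).
\end{equation}

It remains to compare $\Xi_2$ with $T$. By Azuma's inequality, with probability at least $1-K\nu^{-2}$ we have both
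\[
|R_t-R_{t_0}|\le K\sqrt{\nu\log\nu}\quad(t_0\le t\le2\nu)\qquad\mbox{and}\qquad|R_t-R_{t_1}|\le\nu^{1/3}\quad(|t-t_1|\le\nu^{3/5}).
\]
Suppose that these bounds hold. The first gives $|T-t_1|\le\nu^{3/5}$. Since $S_T=C\nu+O(1)$, the second gives
\[
T=t_0+u-(R_{t_1}-R_{t_0})/C+O(\nu^{1/3}).
\]
Outside $H$, (\ref{variance}) shows that $\rho_2=t_1$, so that $T=t_0+u+\sigma_0\Xi_2+O(\nu^{1/3})$. By (\ref{shift}) and $h\ge t_0/2$, there is an $\cF_{t_0}$-measurable set $\cZ$ with $|\cZ|\le k$ such that
\[
\ell\ge\sigma_0\min\{w_\cZ(\Xi_2),A'\}-K\nu^{1/3}.
\]
This inequality also holds on $H$, where $\ell=\sigma_0A'$. Hence, by (\ref{fbrisk}),
\[
E(\ell\,|\,\cF_{t_0})\ge\sigma_0\Big(\sqrt{\log_{(k)}N}-o(1)\Big).
\]
Finally, $C\sigma_0=(1-O(\log^{-2}n))\sqrt{nV}$ by (\ref{nu}). Corollary \ref{c:reduction}(i) now gives
\[
B_f\ge\sqrt{nV\log_{(L-1)}N}-o(\sqrt N),
\]
which completes the proof. \qed

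\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Bartroff, J., 2006. Optimal multistage sampling in a boundary-crossing problem. Sequential Anal.\ 25, 59--84.
\item Fan, X., Grama, I., Liu, Q., 2013. Cram\'er large deviation expansions for martingales under Bernstein's condition. Stochastic Process.\ Appl.\ 123, 3919--3942.
\item Gallager, R.G., 1968. Information Theory and Reliable Communication. Wiley, New York.
\item Grama, I., Haeusler, E., 2000. Large deviations for martingales via Cram\'er's method. Stochastic Process.\ Appl.\ 85, 279--293.
\item Hoffman, A.J., 1952. On approximate solutions of systems of linear inequalities. J.\ Res.\ Nat.\ Bur.\ Standards 49, 263--265.
\item Lorden, G., 1983. Asymptotic efficiency of three-stage hypothesis tests. Ann.\ Statist.\ 11, 129--140.
\item Novikov, A., Novikov, P., 2009. Locally most powerful sequential tests of a simple hypothesis vs one-sided alternatives. arXiv preprint, May 2009.
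\item \"Ostman, J., 2026. Short-packet communication with noisy stop feedback: fundamental bounds and explicit codes. arXiv:2612.04737.
\item Panter, P.F., Dite, W., 1951. Quantization distortion in pulse-count modulation with nonuniform spacing of levels. Proc.\ IRE 39, 44--48.
\item Polyanskiy, Y., Poor, H.V., Verd\'u, S., 2011. Feedback in the non-asymptotic regime. IEEE Trans.\ Inform.\ Theory 57, 4903--4925.
\item Tomamichel, M., Tan, V.Y.F., 2013. A tight upper bound for the third-order asymptotics for most discrete memoryless channels. IEEE Trans.\ Inform.\ Theory 59, 7041--7051.
\item Vakilinia, K., Ranganathan, S.V.S., Divsalar, D., Wesel, R.D., 2016. Optimizing transmission lengths for limited feedback with nonbinary LDPC examples. IEEE Trans.\ Commun.\ 64, 2245--2257.
\item Verd\'u, S., Han, T.S., 1994. A general formula for channel capacity. IEEE Trans.\ Inform.\ Theory 40, 1147--1157.
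\item Wagner, A.B., Shende, N.V., Altu\u{g}, Y., 2020. A new method for employing feedback to improve coding performance. IEEE Trans.\ Inform.\ Theory 66, 6660--6681.
\item Yavas, R.C., 2026. A tight second-order converse bound for variable-length feedback codes. arXiv:2609.11368.
\item Yavas, R.C., Kostina, V., Effros, M., 2024. Variable-length sparse feedback codes for point-to-point, multiple access, and random access channels. IEEE Trans.\ Inform.\ Theory 70; arXiv:2103.09373.
\item Yavas, R.C., Tan, V.Y.F., 2024. Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities. arXiv:2401.16726.
\end{list}

\end{document}
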